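# A short proof that the weak equivalences of a partial model category are Thomason fibrant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Meier and Ozornova proved that the category of weak equivalences of a partial model category is fibrant in Thomason's model structure. We give a short elementary proof, with no induction on the dimension of the horn. It shows more: a small category is Thomason fibrant whenever every morphism factors as a map admitting all pushouts followed by a map admitting all pullbacks. The factorization need not be functorial.

## 1. Introduction

A small category $\mathcal W$ is fibrant in Thomason's model structure [7] precisely when $\operatorname{Ex}^2N\mathcal W$ is a Kan complex. Here $N$ is the nerve and $\operatorname{Ex}$ is right adjoint to the subdivision functor $\operatorname{Sd}$.

A *partial model category* ([2], [5, Definition 3.2]) is a category $\mathcal M$ with a subcategory $\mathcal W$ containing all objects, for which there are classes of morphisms $\mathcal C,\mathcal F\subseteq\mathcal W$ such that:

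1. if $sr$ and $ts$ are in $\mathcal W$, then so are $r$, $s$, $t$ and $tsr$;
2. pushouts of maps in $\mathcal C$ along arbitrary maps of $\mathcal M$ exist and lie in $\mathcal C$;
3. pullbacks of maps in $\mathcal F$ along arbitrary maps of $\mathcal M$ exist and lie in $\mathcal F$;
4. every map in $\mathcal W$ factors functorially as a map in $\mathcal C$ followed by a map in $\mathcal F$.

**Theorem A** (Meier–Ozornova [5]). *If $(\mathcal M,\mathcal W)$ is a partial model category, then $\mathcal W$ is Thomason fibrant.*

### Previous work

The only earlier proof of Theorem A that I know is the original one [5, §4]. It first reduces horn filling to extension over a cone. It then constructs two families of extension functors, one for horns and one for simplices, by a simultaneous induction on dimension. The induction carries five auxiliary conditions. Its inductive step has six parts and rests on a further lemma about double cones. Functoriality of the factorization is used to keep the induction going.

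Meier later gave a short proof of the analogous theorem for fibration categories, which include model categories [4, Corollary 4.3]. That proof uses the cone reduction of [5], Reedy fibrant replacement, and a theorem on homotopy limits over contractible categories. It does not cover partial model categories. As he remarks after that corollary, they have no analogue of Reedy fibrant replacement.

### What is new

We give a short proof of the following more general statement.

**Theorem B.** *Let $\mathcal W$ be a small category. Suppose that every morphism is a composite $p\circ i$, where $i$ has a pushout along every morphism with the same source, and $p$ has a pullback along every morphism with the same target. Then $\mathcal W$ is Thomason fibrant.*

As a consequence, Theorem A holds without functoriality in axiom 4, and with axiom 1 weakened to two-out-of-three.

The proof is a homotopy extension argument. Every diagram on a twice subdivided horn is joined to a constant diagram by a zigzag of natural transformations (Lemma 1). Constant diagrams extend over the simplex, and extensions can be carried along the zigzag (Lemma 3). The new ingredient is Lemma 3, which holds for arbitrary finite posets. No cone reduction, extension functors or homotopy limits are needed. Beyond elementary category theory, we use only the standard description of $\operatorname{Sd}^2$ recalled in §2.

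Categories are taken to be small. The extension property $(*)$ below also makes sense for large categories, and its proof is the same.

## 2. The extension problem

We regard posets as categories. For a functor $G$ on a poset and $y\le z$, write $G_{yz}\colon G(y)\to G(z)$ for the corresponding morphism.

Two functors are *homotopic*, written $\simeq$, if they are joined by a finite zigzag of natural transformations. This relation is preserved by composition with a functor on either side. For monotone maps, a natural transformation $f\to g$ is a pointwise inequality $f\le g$.

A *descending enumeration* of a finite poset is a list of its elements in which each element comes before all smaller ones. One is obtained by repeatedly removing a maximal element.

For a finite poset $P$, let $\operatorname{sd}P$ be the poset of nonempty chains in $P$, ordered by inclusion. A monotone map $f$ induces the monotone map $\operatorname{sd}f\colon\sigma\mapsto f(\sigma)$.

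Fix $n\ge1$ and $k\in[n]=\{0,\dots,n\}$. Let $P$ be the poset of nonempty subsets of $[n]$, and put
$$Q=\{S\in P: S\cup\{k\}\ne[n]\},\qquad A=\operatorname{sd}Q,\qquad B=\operatorname{sd}P.$$
Thus $P$ and $Q$ are the face posets of $\Delta^n$ and of the horn $\Lambda^n_k$.

The subdivision of an ordered simplicial complex is the nerve of its face poset. Hence the inclusion $\operatorname{Sd}^2\Lambda^n_k\subseteq\operatorname{Sd}^2\Delta^n$ is the nerve of $A\subseteq B$ (see [3, §3]). Since $\operatorname{Sd}$ is left adjoint to $\operatorname{Ex}$ and $N$ is fully faithful, $\mathcal W$ is Thomason fibrant if and only if, for all $n$ and $k$,
$$\text{every functor }A\to\mathcal W\text{ extends to a functor }B\to\mathcal W.\tag{$*$}$$

The first lemma is a case of the known fact that subdivision preserves contractibility of finite spaces; see Barmak–Minian [1, §4], who build on Stong [6]. We include the proof.

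**Lemma 1.** *The identity of $A$ is homotopic to a constant map.*

*Proof.* The inclusions $S\subseteq S\cup\{k\}\supseteq\{k\}$ join the identity of $Q$ to a constant map through monotone self-maps of $Q$. So it suffices to show that $\operatorname{sd}f\simeq\operatorname{sd}g$ whenever $f\le g$ are monotone self-maps of $Q$.

Let $x_1,\dots,x_m$ be a descending enumeration of $Q$. Let $f_t$ equal $g$ on $\{x_1,\dots,x_t\}$ and $f$ elsewhere. This set is up-closed and $f\le g$, so $f_t$ is monotone. We have $f_0=f$ and $f_m=g$.

For $\sigma\in A$ and $1\le t\le m$, put $h_t(\sigma)=f_{t-1}(\sigma)\cup f_t(\sigma)$. The maps $f_{t-1}$ and $f_t$ agree away from $x_t$. Hence any two elements of $h_t(\sigma)$ either lie together in one of the chains $f_{t-1}(\sigma)$, $f_t(\sigma)$, or are the comparable elements $f(x_t)\le g(x_t)$. So $h_t(\sigma)$ is a chain. Thus $h_t$ is a monotone map $A\to A$, and
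$$\operatorname{sd}f_{t-1}\le h_t\ge\operatorname{sd}f_t.\qquad\square$$

## 3. Proof of Theorem B

We first record how to change a diagram on part of a poset.

**Lemma 2** (patching). *Let $X$ be a poset, let $D\subseteq X$, and let $G\colon X\to\mathcal W$ and $K\colon D\to\mathcal W$ be functors.*

*(a) If $D$ is down-closed and $\alpha\colon K\to G|_D$ is natural, then $K$ extends to a functor $G'\colon X\to\mathcal W$ that agrees with $G$ on $X\setminus D$. Moreover, $\alpha$ extends by identities to a natural transformation $G'\to G$.*

*(b) If $D$ is up-closed and there is a natural transformation $G|_D\to K$, then $K$ extends to $X$.*

*Proof.* (a) It remains to define $G'_{yz}$ for $y\le z$ with $y\in D$ and $z\notin D$. Put $G'_{yz}=G_{yz}\alpha_y$. After extending $\alpha$ by identities, we have $\alpha_zG'_{yz}=G_{yz}\alpha_y$ for all $y\le z$ in $X$.

To check functoriality, let $y\le z\le w$. If $w\in D$, all three elements lie in $D$, where $G'=K$. Otherwise $\alpha_w$ is an identity, and
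$$G'_{zw}G'_{yz}=G_{zw}\alpha_zG'_{yz}=G_{yw}\alpha_y=G'_{yw}.$$
Part (b) follows by duality. $\square$

Now let $\mathcal W$ satisfy the hypothesis of Theorem B. Call a morphism a *cofibration* if all its pushouts exist, and a *fibration* if all its pullbacks exist.

Let $V$ be a subset of a poset $X$. A *lax extension* of a functor $H\colon V\to\mathcal W$ is a functor $G\colon X\to\mathcal W$ together with a natural transformation $\eta\colon H\to G|_V$.

**Lemma 3.** *Let $V$ be an up-closed subset of a finite poset $X$, and let $H,H'\colon V\to\mathcal W$ be homotopic. If $H$ has a lax extension to $X$, then so does $H'$.*

*Proof.* Let $(G,\eta)$ be a lax extension of $H$. It suffices to treat a single natural transformation between $H$ and $H'$. If it goes from $H'$ to $H$, compose it with $\eta$. So suppose that it goes from $H$ to $H'$.

*Step 1: we may assume that every component of $\eta$ is a cofibration.*

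Fix $x\in V$, and factor $\eta_x$ as a cofibration followed by a fibration:
$$H(x)\xrightarrow{\ i\ }E\xrightarrow{\ p\ }G(x).$$
On the down-closed set $D=\{y\in X:y\le x\}$, form the pullbacks
$$G'(y)=G(y)\times_{G(x)}E.$$
For $y=x$ we choose $G'(x)=E$, with projections $p$ and $\mathrm{id}_E$. These pullbacks form a functor on $D$, with a natural projection to $G|_D$. Lemma 2(a) extends these data to a functor $G'\colon X\to\mathcal W$ and a natural transformation $\pi\colon G'\to G$ that is the identity outside $D$.

For $y\in V$, define $\eta'_y\colon H(y)\to G'(y)$ by
$$\eta'_y=\begin{cases}(\eta_y,\ iH_{yx})&\text{if }y\le x,\\ \eta_y&\text{otherwise.}\end{cases}$$
The first case makes sense because $G_{yx}\eta_y=\eta_xH_{yx}=piH_{yx}$. In both cases $\pi_y\eta'_y=\eta_y$.

To see that $\eta'$ is natural, let $y\le z$ in $V$. The maps $G'_{yz}\eta'_y$ and $\eta'_zH_{yz}$ agree after composition with $\pi_z$, since $\pi$ and $\eta$ are natural. If $z\notin D$, then $\pi_z$ is an identity, so they are equal. If $z\in D$, they also have the same component $iH_{yx}$ in $E$, so again they are equal.

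Thus $(G',\eta')$ is a lax extension of $H$. Its component $\eta'_x=i$ is a cofibration, and **only the components at elements $y\le x$ have changed**.

Apply this operation once at each element of $V$, following a descending enumeration. Once a component has been made a cofibration, no later operation changes it. This proves Step 1.

*Step 2: push out.*

Since every $\eta_y$ is now a cofibration, the pushouts
$$K(y)=G(y)\amalg_{H(y)}H'(y)\qquad(y\in V)$$
exist. They form a functor $K\colon V\to\mathcal W$ with natural transformations $G|_V\to K\leftarrow H'$. By Lemma 2(b), $K$ extends to $X$. Together with $H'\to K$, this is a lax extension of $H'$. $\square$

**Proof of Theorem B.** We verify $(*)$. Let $F\colon A\to\mathcal W$ be a functor, and put
$$V=\{\sigma\in B:\sigma\cap Q\neq\emptyset\},\qquad r\colon V\to A,\quad r(\sigma)=\sigma\cap Q.$$
The set $V$ is up-closed in $B$ and contains $A$. The map $r$ is monotone and is the identity on $A$.

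By Lemma 1, $Fr\colon V\to\mathcal W$ is homotopic to a constant functor. A constant functor has a constant extension to $B$. By Lemma 3, $Fr$ therefore has a lax extension $(G,\eta)$ to $B$.

Restricting $\eta$ to $A$ gives a natural transformation $F\to G|_A$. Since $A$ is down-closed in $B$, Lemma 2(a) shows that $F$ extends to $B$. $\square$

## 4. Proof of Theorem A

Let $(\mathcal M,\mathcal W)$ be a partial model category. Taking $r$ or $t$ to be an identity in axiom 1 shows that $\mathcal W$ has the two-out-of-three property. By axiom 4 and Theorem B, it suffices to check that, *in the category $\mathcal W$*, maps in $\mathcal C$ have all pushouts and maps in $\mathcal F$ have all pullbacks.

Let $i\colon a\to b$ lie in $\mathcal C$ and let $w\colon a\to c$ lie in $\mathcal W$. Form their pushout in $\mathcal M$:
$$\begin{array}{ccc}
a&\xrightarrow{\ w\ }&c\\
{\scriptstyle i}\big\downarrow&&\big\downarrow{\scriptstyle i'}\\
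b&\xrightarrow{\ w'\ }&d.
\end{array}$$
Then $i'\in\mathcal C\subseteq\mathcal W$. Since $w'i=i'w$, two-out-of-three gives $w'\in\mathcal W$.

If $u\colon b\to e$ and $v\colon c\to e$ lie in $\mathcal W$ and $ui=vw$, the unique induced map $h\colon d\to e$ satisfies $hi'=v$. Hence $h\in\mathcal W$, again by two-out-of-three. So the square is a pushout in $\mathcal W$. The argument for pullbacks is dual. $\square$

This deduction used only two-out-of-three, axioms 2 and 3, and the existence of factorizations, as claimed in §1.

## 5. Remarks

**Functorial fillers.** The construction in [5] produces fillers that depend functorially on the horn. When the factorization is functorial, this also follows from Theorem B. Put $I=\operatorname{Fun}(A,\mathcal W)$. The category $\operatorname{Fun}(I,\mathcal W)$ satisfies the hypothesis of Theorem B, with factorizations, pushouts and pullbacks formed objectwise. So the evaluation functor $A\to\operatorname{Fun}(I,\mathcal W)$ extends to $B$. The transpose of this extension is a section of the restriction functor $\operatorname{Fun}(B,\mathcal W)\to\operatorname{Fun}(A,\mathcal W)$.

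**Sources of the ideas.** The pair $(V,r)$ is the one that exhibits $A\subseteq B$ as a Dwyer map, as in Thomason [7, Proposition 4.2]. Factoring a map and pulling back its fibration part is a standard move of the three-arrow calculus. Meier and Ozornova use it to correct the value of a diagram at a cone point [5, proof of Lemma 4.6]. Step 1 of Lemma 3 applies it to the whole down-set of an element. This corrects one component at a time on any finite poset, which is why neither functorial factorizations nor an induction on dimension is needed.
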